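\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\MPi}{\mathrm{M}\Pi}
\newcommand{\Mchi}{\mathrm{M}\chi}
\newcommand{\zero}{\hat{0}}
\newcommand{\one}{\hat{1}}
\newcommand{\pted}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Pointed and multi-pointed partitions\\ for Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Chapoton and Vallette predicted that every Weyl group has a pointed
  and a multi-pointed partition poset. We construct shellable
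  multi-pointed posets of type $B$ and $D$ with the expected
  characteristic polynomials. Under natural conditions in rank one and
  two, we prove that pointed posets exist exactly in types $A$, $B$
  and $G_2$, and multi-pointed posets exactly outside type $E$. We
  also compare the multi-pointed posets with the Catalan arrangements.
\end{abstract}

\section*{Introduction}

The posets of pointed and multi-pointed partitions of a finite set
were introduced by B.~Vallette \cite{Val} in his work on Koszul
operads. In \cite{CV}, F.~Chapoton and B.~Vallette proposed that they
are the type $A$ members of two families indexed by Weyl groups. Let
$W$ be an irreducible Weyl group of rank $n$, with Coxeter number $h$
and exponents $e_1,\dots,e_n$. The pointed poset was expected to have
characteristic polynomial $(x-h)^n$ and $h$ maximal intervals, permuted
transitively by $W$, each with characteristic polynomial
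$(x-1)(x-h)^{n-1}$. For the multi-pointed poset, the expected
polynomial was $\prod_i(x-h-e_i)$. In both cases the homology was
expected to vanish below the top dimension. The paper \cite{CV} treats
the pointed posets of type $A$ and $B$ and the multi-pointed posets of
type $A$. It leaves open the multi-pointed posets of type $B$, and all
other types.

Here we settle the existence question for every irreducible Weyl
group. To tie a poset to $W$, we ask that its elements have underlying
flats in the reflection arrangement, and that the poset agree with the
known one above flats of small rank. This formulation is ours, and it
is given in Definitions \ref{defP} and \ref{defM}. Some condition of
this kind is needed: otherwise the intersection poset of the Catalan
arrangement would itself count as a multi-pointed poset.\\

For pointed partitions, the prediction fails in general. The posets
exist in types $A$, $B$ and $G_2$, and in no other type
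(Theorem~\ref{classP}). In type $B$ we have to give a new proof of the
Cohen-Macaulay property, because the semi-modularity on which
\cite{CV} relies does not hold.

For multi-pointed partitions, we find the missing posets of type $B$,
and also posets of type $D$. The construction works over the Dowling
lattice of any non-trivial finite group. The characteristic polynomials
are the expected ones (Theorem~\ref{charpoly}), and the posets are
CL-shellable after a greatest element is added
(Theorem~\ref{shelling}). Type $G_2$ is a special case. Type $F_4$ is
obtained by an \emph{ad hoc} construction, and types $E_6$, $E_7$,
$E_8$ are impossible (Theorem~\ref{classM}). Moreover, no poset of type
$D_4$ restricts to the pointed, or to the multi-pointed, poset on all
parabolic subgroups of type $A_3$. So the general definition hoped for
in \cite{CV} cannot be compatible with parabolic subgroups.\\

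It was also asked in \cite{CV} whether the multi-pointed poset and the
Catalan arrangement carry the same representation on their top
homology, and whether a homotopy equivalence accounts for this. In type
$A$ both answers are positive (Theorem~\ref{catalanA}). In types $B$
and $D$, the rational representations agree for the extended posets
(Theorem~\ref{regular}).\\

The later work that we know of on pointed partitions is in type $A$. It
includes the homotopy equivalence with Pitman's posets of forests
\cite{Ch}, the semi-pointed partitions \cite{DO}, the EL-labellings of
\cite{GHQ}, and the study of extended posets through operadic modules
\cite{DD,Lau}. The homology representations of the Catalan arrangement
of type $A$ were computed by R.~Gill \cite{Gill} and J.~Kerr
\cite{Kerr}. Our use of generating series for M\"obius numbers follows
the method of \cite{MY} and \cite{ER}.

\subsection*{Conventions}

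Posets are finite. A poset $P$ is \emph{ranked of rank $n$} if it has a
least element $\zero$ and all its maximal chains have length $n$. Its
characteristic polynomial is
$\chi_P(x)=\sum_{p}\mu(\zero,p)x^{n-\rk(p)}$, and its \emph{top
homology} is
\begin{equation}
  H(P)=\bigoplus_{z\text{ maximal}}\widetilde H_{n-2}((\zero,z);\ZZ).
\end{equation}
The \emph{extended poset} $\widehat P$ is $P$ with a new greatest
element $\one$. Cohen-Macaulay means Cohen-Macaulay over $\ZZ$, or
equivalently over all fields. We write $[n]=\{1,\dots,n\}$.

Let $L(W)$ be the lattice of flats of the reflection arrangement of
$W$, ordered by reverse inclusion. The \emph{type} of a flat $X$ is the
type of its pointwise stabilizer $W_X$. A \emph{poset over $L(W)$} is a
ranked poset $P$ of rank $n$ with a map $f:P\to L(W)$ preserving order
and rank. It is a \emph{$W$-poset over $L(W)$} if $W$ acts on it and
$f$ is equivariant. We say that $p$ lies over $f(p)$, and we put
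$P_X=f^{-1}([\zero,X])$.

The Catalan arrangement consists of the hyperplanes $\alpha=-1,0,1$,
where $\alpha$ is a root. For irreducible $W$, its characteristic
polynomial is $\prod_i(x-h-e_i)$, see \cite{Ath}.

\section{Pointed partition posets}

In this section, we determine which Weyl groups have a pointed
partition poset.

\subsection{Definitions}

An element of $\Pi^A_n$ is a partition of $[n]$ with one pointed
element in each block. An element of $\Pi^B_n$ is a partition of
$\{\pm1,\dots,\pm n\}$ which is stable under negation, has at most one
block equal to its opposite (the zero block), and has one pointed
element in each block. Distinct opposite blocks must have opposite
pointed elements. In both posets, $p\leq q$ means that $p$ refines $q$
and that every pointed element of $q$ is pointed in $p$.

\begin{definition}[Pointed partition poset of type $W$]
  \label{defP}
  A \emph{pointed partition poset of type $W$} is a $W$-poset over
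  $L(W)$ with the following properties.
  \begin{enumerate}
  \item[(P1)] There are two atoms over each hyperplane, and the
    reflection in this hyperplane exchanges them.
  \item[(P2)] The characteristic polynomial is $(x-h)^n$, and there are
    $h$ maximal elements, forming one orbit.
  \item[(P3)] Each maximal interval is Cohen-Macaulay and has
    characteristic polynomial $(x-1)(x-h)^{n-1}$.
  \end{enumerate}
\end{definition}

Conditions (P2) and (P3) come from \cite{CV}. Condition (P1) says that
one recovers $\Pi^A_2$ over each flat of rank one.

\subsection{Classification}

\begin{theorem}
  \label{classP}
  An irreducible Weyl group has a pointed partition poset if and only
  if it is of type $A_n$, $B_n$ or $G_2$.
\end{theorem}

\begin{proof}
  Suppose that $P$ is such a poset. By (P3), each maximal interval has
  $(n-1)h+1$ atoms. For a hyperplane $H$, let $m(H)$ be the number of
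  pairs $a\leq z$ where $a$ is an atom over $H$ and $z$ is maximal.
  Then
  \begin{equation}
    \label{count}
    \sum_H m(H)=h\,\big((n-1)h+1\big).
  \end{equation}
  The function $m$ is constant on the orbits of $W$. Its values are
  even, since by (P1) the reflection in $H$ fixes none of these pairs.

  In types $D$ and $E$, the $nh/2$ hyperplanes form one orbit. So $nh$
  divides the right-hand side of (\ref{count}), which means that $n$
  divides $h-1$. But $h-1$ is $2n-3$ for $D_n$, where $n\geq4$, and it
  is $11$, $17$, $29$ for $E_6$, $E_7$, $E_8$. In type $F_4$, there are
  two orbits of $12$ hyperplanes, and $24$ does not divide
  $12\cdot37$. All these types are therefore excluded.

  Let us turn to existence. Condition (P1) is clear for $\Pi^A_{n+1}$
  and $\Pi^B_n$. Their characteristic polynomials and those of their
  maximal intervals are computed in \cite{CV}. The Cohen-Macaulay
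  property is proved there in type $A$, and in Theorem~\ref{shelling}
  below in type $B$.

  In type $G_2$, take the $12$ roots as atoms and a copy of the $6$
  short roots as maximal elements. Put $\alpha<v$ when
  $(\alpha,v)\geq0$. Every atom is below some maximal element, and each
  maximal element is above $7$ atoms. The characteristic polynomials
  are thus $x^2-7x+6$ for the maximal intervals and $x^2-12x+36$ for
  the poset.
\end{proof}

\begin{remark}
  The obstruction uses neither transitivity nor homology. Without (P1),
  it still shows that $n$ divides $2(h-1)$, and this excludes all types
  $D$ and $E$ other than $D_6$.
\end{remark}

\begin{remark}
  In the arXiv version of \cite{CV}, the maximal intervals of $\Pi^B_n$
  are stated to be totally semi-modular. This fails for $n=3$. Consider
  the two atoms whose non-trivial blocks are $\pm\{\pted2,3\}$ and
  $\pm\{-2,\pted3\}$. Both are below the maximal element pointed at
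  $1$. A common cover would have zero block $\{\pm2,\pm3\}$, but no
  element of this set is pointed in both atoms.
\end{remark}

\section{Multi-pointed partition posets}

We first construct and study the posets of type $B$ and $D$. We then
deal with the exceptional groups and with the Catalan arrangement.

\subsection{Definitions}

\subsubsection{Type $A$ and general type}

An element $p$ of $\MPi^A_n$ is a partition of $[n]$ with a set $S_p$
of pointed elements which meets every block. Put $S_p(B)=S_p\cap B$.
One has $p\leq q$ when $p$ refines $q$ and
\begin{enumerate}
\item[(O1)] for each block $B$ of $p$, the set $S_q\cap B$ is either
  $S_p(B)$ or empty.
\end{enumerate}
We say that $B$ \emph{survives} in $q$ if it meets $S_q$.

\begin{definition}[Multi-pointed partition poset of type $W$]
  \label{defM}
  A \emph{multi-pointed partition poset of type $W$} is a $W$-poset $P$
  over $L(W)$ with the following properties.
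  \begin{enumerate}
  \item[(M1)] For each flat $X$, the poset $P_X$ has the characteristic
    polynomial of the Catalan arrangement of $W_X$.
  \item[(M2)] All intervals of $P$ are Cohen-Macaulay.
  \item[(M3)] For each flat $X$ of type $A_2$, the poset $P_X$ is
    isomorphic to $\MPi^A_3$ over $L(W_X)$.
  \end{enumerate}
  It is \emph{hereditary} if $P_X$ is isomorphic to $\MPi^A_{k+1}$ over
  $L(W_X)$ for all $k$ and all flats $X$ of type $A_k$.
\end{definition}

By \cite{CV}, the posets $\MPi^A_n$ have all these properties.

\subsubsection{Types $B$ and $D$}

Let $G$ be a finite group of order $r\geq2$, acting by left
translations on $\Omega=G\times[n]$. A \emph{$G$-partition} consists of
a $G$-stable subset $Z$ of $\Omega$, called the \emph{zero block}, and
a partition of $\Omega\setminus Z$ into \emph{ordinary blocks} which
are permuted freely by $G$. The zero block may be empty. Under
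refinement, the $G$-partitions form the Dowling lattice \cite{Dow}. The
rank is $n-k$, where $k$ is the number of orbits of ordinary blocks.

A $G$-partition is \emph{of type $D$} if $Z$ is not a single orbit. For
$G=\{\pm1\}$, one gets in this way the lattices of flats of types $B_n$
and $D_n$.

\begin{definition}[Multi-pointed $G$-partition]
  A \emph{multi-pointed $G$-partition} $p$ is a $G$-partition, with zero
  block $Z_p$, together with a subset $S_p$ of $\Omega$ such that
  \begin{itemize}
  \item for each ordinary block $B$, the set $S_p(B)=S_p\cap B$ is not
    empty, and $S_p(gB)=gS_p(B)$ for all $g\in G$;
  \item the set $T_p=S_p\cap Z_p$, which may be empty, contains at most
    one element of each orbit.
  \end{itemize}
\end{definition}

We put $p\leq q$ when $p$ refines $q$, condition (O1) holds for all
blocks of $p$ including $Z_p$, and
\begin{enumerate}
\item[(O2)] if $T_q$ is empty, then so is $T_p$.
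\end{enumerate}
This is a partial order, and we call the resulting poset
$\MPi^B_n(G)$. The elements whose partition is of type $D$ form a
subposet $\MPi^D_n(G)$. Those with exactly one pointed element in each
non-empty block form a subposet $\Pi^B_n(G)$. We omit $G$ when it is
$\{\pm1\}$, which agrees with the notation of Section 1.

There are three ways to raise the rank of $p$ by one. In the first two,
$A$ and $B$ are ordinary blocks in different orbits, and $gA$ is merged
with $gB$ for all $g$.
\begin{itemize}
\item In a \emph{union}, the pointed subset of $A\cup B$ is
  $S_p(A)\cup S_p(B)$.
\item In an \emph{absorption} of $B$ by $A$, it is $S_p(A)$.
\item In a \emph{zero merge}, the translates of an ordinary block $A$
  are added to the zero block, whose pointed subset becomes $T_p$,
  $S_p(A)$ or $T_p\cup S_p(A)$.
\end{itemize}

\begin{proposition}
  \label{ranked}
  The posets $\MPi^B_n(G)$, $\Pi^B_n(G)$ and, for $n\geq2$,
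  $\MPi^D_n(G)$ are ranked of rank $n$. The rank of an element is that
  of its partition.
\end{proposition}

\begin{proof}
  Every element is below one with zero block $\Omega$. So it is enough,
  given $p<q$, to find one of the moves above which stays below $q$ and
  in the poset.

  If an ordinary block of $q$ contains several blocks of $p$, let a
  surviving one absorb another. Otherwise $Z_q$ contains an ordinary
  block $A$ of $p$, which we choose to be surviving if possible. Merge
  it into the zero block, and point the elements of $T_q$ in the new
  zero block. If there are none, then $T_q$ is empty, so (O2) holds.

  This move leaves the poset only in type $D$, when $Z_p$ is empty and
  $|A|=1$. Then $Z_q$ contains another orbit of blocks of $p$. Choose
  $B$ in this orbit, surviving if possible. Take the union of $A$ and
  $B$ if both survive, and let $A$ absorb $B$ otherwise.
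\end{proof}

The order is defined block by block. Hence the elements whose partition
refines a given one form a product: there is one factor of the same kind
for the zero block, and one factor of type $A$ for each orbit of
ordinary blocks. The intervals $[\zero,p]$ and their M\"obius numbers
factor in the same way.

\subsection{Characteristic polynomials in types $B$ and $D$}

\begin{theorem}
  \label{charpoly}
  The characteristic polynomial of $\MPi^B_n(G)$ is
  \begin{equation}
    \Mchi^B_n(x)=\prod_{i=0}^{n-1}\big(x-rn-(ri+1)\big).
  \end{equation}
  For $n\geq2$, the characteristic polynomial of $\MPi^D_n(G)$ is
  \begin{equation}
    \Mchi^D_n(x)=\big(x-(2r-1)(n-1)\big)
    \prod_{i=0}^{n-2}\big(x-r(n-1)-(ri+1)\big).
  \end{equation}
  For $r=2$, these are the polynomials $\prod_i(x-h-e_i)$ of types
  $B_n$ and $D_n$.
\end{theorem}

\begin{proof}
  We shall use repeatedly that $\mu(\zero,\cdot)$ sums to zero on every
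  maximal interval which is not a point.

  Let $a_k$ be the sum of the M\"obius numbers of the maximal elements
  of $\MPi^A_k$, and let $s(u)=\sum_{k\geq1}a_ku^k/k!$. An element with
  $j$ blocks is below $2^j-1$ maximal elements. Summing over all
  maximal intervals gives $e^{2s}-e^s=u$.

  There are $r^{k-1}$ ways to divide $G\times[k]$ into one orbit of
  ordinary blocks. So the corresponding series for such an orbit is
  $t=s(ru)/r$, and $v=e^{rt}$ satisfies $v(v-1)=ru$.

  Put $\varepsilon=0$ in type $B$ and $\varepsilon=1$ in type $D$. Let
  $F_0$ and $F_1$ be the exponential generating series of the M\"obius
  numbers of the elements with $Z_p=\Omega$, for $T_p$ empty and
  non-empty respectively. The product decomposition gives
  \begin{equation}
    \sum_{n\geq0}\Mchi_n(x)\frac{u^n}{n!}=(F_0+F_1)\,e^{xt},
  \end{equation}
  with the conventions $\Mchi_0=1$ and $\Mchi^D_1=x$.

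  Let $p$ have $k$ orbits of ordinary blocks. To choose a maximal
  element $z\geq p$, one selects at most one surviving block in each
  orbit, and decides whether the zero block survives. If $T_p$ is
  empty, there is one $z$ with $T_z$ empty and there are $(r+1)^k-1$
  others. If $T_p$ is not empty, there are $2(r+1)^k-1$ choices, all
  with $T_z$ non-empty. Summing over the maximal intervals of each
  kind, one gets
  \begin{equation}
    F_0e^t=1+\varepsilon u,\qquad
    F_0e^t(v-1)+F_1e^t(2v-1)=\varepsilon ru.
  \end{equation}
  The terms in $\varepsilon$ come from $\MPi^D_1(G)$, which consists of
  $\zero$ alone. It follows that
  \begin{equation}
    \sum_{n\geq0}\Mchi_n(x)\frac{u^n}{n!}
    =\frac{v^{1+(x-1)/r}}{2v-1}\,\big(1+\varepsilon(u+v-1)\big).
  \end{equation}

  In type $B$, Lemma~\ref{residue} gives
  $\Mchi^B_n(x)=r^n\,n!\binom{(x-1)/r-n}{n}$, which is the stated
  product. In type $D$, the last factor is $v+u$, so that
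  \begin{equation}
    \Mchi^D_n(x)=\Mchi^B_n(x+r)+n\,\Mchi^B_{n-1}(x).
  \end{equation}
  One concludes with
  $\Mchi^B_n(x+r)=\big(x-1-2r(n-1)\big)\Mchi^B_{n-1}(x)$.
\end{proof}

\begin{lemma}
  \label{residue}
  Let $v$ be the power series in $z$ defined by $v(v-1)=z$ and
  $v(0)=1$. Then
  \begin{equation}
    \frac{v^{a+1}}{2v-1}=\sum_{n\geq0}\binom{a-n}{n}z^n.
  \end{equation}
\end{lemma}

\begin{proof}
  This identity is classical. As $dz=(2v-1)\,dv$, the coefficient of
  $z^n$ is the residue of $v^{a-n}(v-1)^{-n-1}\,dv$ at $v=1$.
\end{proof}

For example, $\MPi^B_2$ has $12$ atoms and $9$ maximal elements. The
M\"obius number of a maximal element is $7$, $5$ or $2$ when it has $0$,
$1$ or $2$ pointed elements. The total is $7+4\cdot5+4\cdot2=35$, in
agreement with $(x-5)(x-7)$.

\subsection{Homology}

In this section, $P$ is one of the three posets of
Proposition~\ref{ranked}. We shall replace semi-modularity by a weaker
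property, which still gives a recursive atom ordering.

Call a cover \emph{late} if it is an absorption. In $\MPi^B_n(G)$ and
$\MPi^D_n(G)$, call it \emph{early} if it is a union. In $\Pi^B_n(G)$,
call it early if it is a zero merge. The other covers of $\widehat P$
are neither early nor late.

\begin{lemma}
  \label{earlylate}
  Let $p\lessdot b\lessdot c$ in $P$.
  \begin{enumerate}
  \item If $b\lessdot c$ is early and $p\lessdot b$ is not, then $c$ is
    above an early cover of $p$.
  \item If $b\lessdot c$ is late and $p\lessdot a\lessdot c$ with
    $a\neq b$, then $a$ or $b$ is a late cover of $p$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) If $c$ is obtained by the union of two blocks of $b$, choose a
  surviving block of $p$ in each of them, and take their union. In the
  pointed case, choose a block of $p$ in $Z_c\setminus Z_p$, containing
  $T_c$ if $T_c\neq T_p$. Merge it into the zero block, with pointed
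  subset $T_c$.

  (2) Assume that neither $a$ nor $b$ is late. Let $K$ be the union of
  the blocks of $p$ which lie outside $Z_c$ and do not survive in $c$.
  Only an absorption can create such blocks. So $K$ is the union of the
  translates of the block absorbed in $b\lessdot c$, and $a\lessdot c$
  is an absorption with the same property. Both $a$ and $b$ are then
  recovered from $c$ by detaching $K\cap C$ from each block $C$ which
  meets $K$, with pointed subset $S_p\cap K\cap C$. Hence $a=b$, a
  contradiction.
\end{proof}

\begin{lemma}
  \label{covers}
  Let $a\neq b$ be covers of $p$, and let $y\geq a,b$ in $\widehat P$.
  Then either $a$ and $b$ have a common cover $c\leq y$, or $b$ is late
  and has an early cover $c\leq y$.
\end{lemma}

\begin{proof}
  Let us first work in $\MPi^B_n(G)$. We agree that nothing survives in
  $\one$. The zero block of $p$ and its orbits of ordinary blocks will
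  be called \emph{units}, so that each cover of $p$ merges two units.
  There are three cases.

  \emph{Case 1: $a$ and $b$ have the same partition.} If they are
  maximal in $P$, take $c=\one$. Otherwise let $C$ be a block with
  $S_a(C)\neq S_b(C)$. By (O1), no translate of $C$ survives in $y$.
  \begin{itemize}
  \item If $C$ lies in an ordinary block of $y$, let it be absorbed by
    a surviving block of $a$ contained in the same block of $y$.
  \item If $C$ is ordinary and either $y=\one$ or $C\subseteq Z_y$,
    merge $C$ into the zero block and keep the pointed subset $T_p$.
  \item If $C$ is the zero block and $y\neq\one$, then $T_y$ is not
    empty by (O2). So some ordinary block $A\subseteq Z_y$ of $a$
    survives. Merge it into the zero block, with pointed subset
    $S_a(A)$. If $y=\one$, do the same with any ordinary block $A$.
  \end{itemize}
  The result does not depend on the pointed subset of $C$. It covers
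  $a$ and $b$, and it is below $y$.

  \emph{Case 2: the two moves have no unit in common.} Let $c$ be
  obtained by performing both.

  \emph{Case 3: the partitions differ and the moves share a unit.} The
  join of the two partitions has rank $\rk(p)+2$. Up to translation, it
  has only one block $C$ which is not a block of $p$. We look for $c$
  over this join, so that only $S_c(C)$ has to be chosen.

  Suppose first that no translate of $C$ meets $S_y$. If $C$ is the
  zero block, $y\neq\one$ and $T_y$ is empty, then $T_a$ and $T_b$ are
  empty, and we take $T_c$ empty. Otherwise every choice gives
  $c\leq y$, and we only need $c\geq a,b$. If $a$ and $b$ merge the
  same two units, then these units are ordinary, $C$ is the zero block,
  and we take $T_c=T_p$. If not, choose blocks $A$, $B$, $D$
  representing the three units, so that $a$ merges $A$ and $B$, and $b$
  merges $B$ and $D$, with respective new pointed subsets
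  \[
    S'\subseteq S_p(A)\cup S_p(B),\qquad
    S''\subseteq S_p(B)\cup S_p(D).
  \]
  We proceed as \cite{CV} does in type $A$. If $S'=S_p(A)$, take
  $S_c(C)=S'$. Failing that, if $S''=S_p(D)$, take $S_c(C)=S''$. In the
  remaining situation, both sets contain $S_p(B)$, and we take
  $S_c(C)=S'\cup S''$. Each time $c\geq a,b$.

  Suppose now that $C$ meets $S_y$, and put $S_c(C)=S_y\cap C$. Then
  $c\geq a,b$. Moreover $c\leq y$, except possibly when $C$ is
  ordinary, lies in $Z_y$, and has two translates meeting $T_y$. In
  that event, write $C=A\cup B\cup D$ as above. Since $T_y$ meets each
  orbit at most once, at most one translate of the block $A\cup B$ of
  $a$ survives in $y$. The same holds for the block $B\cup D$ of $b$.
  After a translation, the surviving ones are therefore $A\cup B$ and
  $g(B\cup D)$, with $g\neq1$. It follows that no translate of $B$
  survives. So $b$ is the absorption of $B$ by $D$, and the union of $A$
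  with $g(B\cup D)$ is an early cover of $b$ below $y$.

  This proves the Lemma for $\MPi^B_n(G)$. In every case, the zero
  block of $c$ is that of $a$ or $b$, or contains at least two orbits.
  So the proof is also valid for $\MPi^D_n(G)$.

  Finally, suppose that $p$, $a$, $b$ and $y$ are in
  $\widehat\Pi^B_n(G)$. Then so is $c$, unless an empty $T_p$ was kept
  while the zero block grew. This happens only when $a$ and $b$ are
  absorptions and either $y=\one$ or $Z_y\neq\emptyset$. We then merge
  into the zero block the block of $b$ which contains $T_y$ (any block
  if $y=\one$), keeping its pointed element. This is an early cover of
  $b$ below $y$.
\end{proof}

Recall from \cite[Section 3]{BW} that a bounded ranked poset is
CL-shellable if and only if it has a \emph{recursive atom ordering}. In
rank one there is no condition. In higher rank, this is a total order on
the atoms such that
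\begin{enumerate}
\item[(R1)] for each atom $b$, the interval $[b,\one]$ has a recursive
  atom ordering which begins with the set $F(b)$ of covers of $b$ lying
  above an atom preceding $b$;
\item[(R2)] if $a$ precedes $b$ and $y\geq a,b$, then $y$ is above an
  element of $F(b)$.
\end{enumerate}

\begin{theorem}
  \label{shelling}
  The extended posets of $\MPi^B_n(G)$, $\MPi^D_n(G)$ and $\Pi^B_n(G)$
  are CL-shellable. In particular, all their intervals are
  Cohen-Macaulay.
\end{theorem}

\begin{proof}
  Call an order on the covers of $p$ \emph{admissible} if all early
  covers precede all late ones. We show by decreasing induction on the
  rank of $p$ that every admissible order is a recursive atom ordering
  of $[p,\one]$. This is clear if $p$ is maximal in $P$.

  For (R1), we need an admissible order on the covers of $b$ which
  begins with $F(b)$. Such an order exists if $F(b)$ contains no late
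  cover. If it contains one, Lemma~\ref{earlylate}(2) shows that $b$ or
  one of its predecessors is late. So every early cover of $p$ strictly
  precedes $b$. By Lemma~\ref{earlylate}(1), the set $F(b)$ then
  contains all early covers of $b$, and the required order exists
  again.

  For (R2), apply Lemma~\ref{covers}. A common cover of $a$ and $b$
  belongs to $F(b)$. If $b$ is late, so does every early cover of $b$,
  by Lemma~\ref{earlylate}(1).
\end{proof}

Thus $H(P)$ is free of rank $|\chi_P(0)|$, and $P\setminus\{\zero\}$ is
homotopy equivalent to a wedge of $|\chi_P(1)|$ spheres of dimension
$n-1$.

\subsection{Classification}

The obstructions come from the way in which the posets of type $A$
overlap. They apply to pointed partitions as well, and they involve no
condition on characteristic polynomials or homology.

\begin{proposition}
  \label{obstruction}
  Let $(Q_k)$ be one of the two families $(\Pi^A_k)$ and $(\MPi^A_k)$.
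  \begin{enumerate}
  \item In type $E$, there is no $W$-poset $P$ over $L(W)$ with
    $P_X\cong Q_3$ over $L(W_X)$ for all flats $X$ of type $A_2$.
  \item In types $D_n$ ($n\geq4$) and $E$, there is no poset $P$ over
    $L(W)$, even without a group action, with $P_X\cong Q_4$ over
    $L(W_X)$ for all flats $X$ of type $A_3$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Normalize the roots by $(\alpha,\alpha)=2$. Two roots with
  $(\alpha,\beta)=1$ define a flat $X$ of type $A_2$. Identify $P_X$
  with $Q_3$ so that $\alpha^\perp$ and $\beta^\perp$ become the
  partitions $12|3$ and $13|2$. Let $\lambda(\alpha,\beta)$ be the atom
  $\pted12|\pted3$.

  This atom does not depend on the identification. Indeed $\pted123$ is
  the only element of $P_X$ above all atoms over
  $(\alpha-\beta)^\perp$, and $\lambda(\alpha,\beta)$ is the only atom
  over $\alpha^\perp$ below it. Exchanging $1$ and $2$, one sees that
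  \begin{equation}
    \label{differ}
    \lambda(\alpha,\beta)\neq\lambda(\alpha,\alpha-\beta).
  \end{equation}

  (1) Work inside a parabolic subsystem $E_6$, and fix a root $\alpha$.
  The roots orthogonal to $\alpha$ form a system of type $A_5$. Its
  Weyl group $\Sy_6$ permutes the $20$ roots $\beta$ with
  $(\alpha,\beta)=1$ as it permutes the $3$-element subsets of $[6]$.
  The alternating subgroup is transitive on these roots. Being simple,
  it fixes each of the two or three atoms over $\alpha^\perp$. As
  $\lambda$ is equivariant, $\lambda(\alpha,\beta)$ does not depend on
  $\beta$. This contradicts (\ref{differ}).

  (2) Let $\alpha,\beta,\beta'$ be roots whose pairwise products are
  $1$. They define a flat of type $A_3$, in which they can be written
  $\epsilon_1-\epsilon_2$, $\epsilon_1-\epsilon_3$,
  $\epsilon_1-\epsilon_4$. Computing in $Q_4$ gives
  $\lambda(\alpha,\beta)=\lambda(\alpha,\beta')$. Now work inside a
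  parabolic subsystem $D_4$, with roots $\pm\epsilon_i\pm\epsilon_j$.
  Take $\alpha=\epsilon_1-\epsilon_2$, and apply this equality to
  consecutive terms of the sequence
  \[
    \epsilon_1-\epsilon_3,\quad \epsilon_1-\epsilon_4,\quad
    \epsilon_1+\epsilon_3,\quad \epsilon_3-\epsilon_2.
  \]
  The first and last terms have sum $\alpha$, which contradicts
  (\ref{differ}).
\end{proof}

\begin{theorem}
  \label{classM}
  An irreducible Weyl group has a multi-pointed partition poset if and
  only if it is not of type $E$. It has a hereditary one if and only if
  it is of type $A_n$, $B_n$, $F_4$ or $G_2$.
\end{theorem}

\begin{proof}
  The negative statements follow from Proposition~\ref{obstruction}.

  The posets $\MPi^B_n$ and $\MPi^D_n$ satisfy (M1)--(M3), by Theorems
  \ref{charpoly} and \ref{shelling} and the product decomposition. The
  same decomposition shows that $\MPi^B_n$ is hereditary.

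  The Weyl group of type $G_2$ is the monomial group $G(6,6,2)$. It
  acts on $\MPi^D_2(\ZZ/6\ZZ)$, which lies over its lattice of flats.
  This poset has three atoms over each hyperplane, and its
  characteristic polynomial is $(x-7)(x-11)$, as required. Type $F_4$
  is the object of Lemma~\ref{F4}.
\end{proof}

\begin{lemma}
  \label{F4}
  There is a hereditary multi-pointed partition poset of type $F_4$.
\end{lemma}

\begin{proof}
  We build $P$ so that every $P_X$ is Cohen-Macaulay, using three
  standard facts. A product of Cohen-Macaulay posets with least
  elements is Cohen-Macaulay \cite{Bac}. A ranked poset is
  Cohen-Macaulay if it maps onto a Cohen-Macaulay poset, preserving
  order and rank, and the preimages of all principal ideals are
  Cohen-Macaulay (\cite{Bac}, see also \cite[Corollary 9.7]{Qui}).
  Lastly, by the Mayer-Vietoris sequence, a union of two Cohen-Macaulay
  complexes of dimension $d$ is Cohen-Macaulay if their intersection is
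  Cohen-Macaulay of dimension $d-1$.

  Call $X$ \emph{small} if $W_X$ is a product of groups of type $A$.
  Erasing the middle edge of the Coxeter diagram defines a morphism
  $\rho:W\to\Sy_3\times\Sy_3$. For small $X$, it maps $W_X$
  isomorphically, as a reflection group, onto a parabolic subgroup.
  Over $X$, put the pairs $(X,m)$ where $m\in\MPi^A_3\times\MPi^A_3$
  lies over the flat of $\rho(W_X)$. Order the pairs componentwise and
  let $W$ act diagonally. Then $P_X$ is the expected product of posets
  of type $A$.

  The other flats $X$ are treated by increasing rank. Over $X$, put one
  element $z_X$ above all elements lying over flats $Y<X$. Then, for
  each flat $Y<X$ of the type given in the table, add $c$ elements over
  $X$, indexed by $[c]$, each lying above exactly the elements of $P_Y$.
  This construction is equivariant.
  \[
    \begin{array}{c|c|c|c|c|c}
      X & \prod_i(h+e_i-1) & Y & \text{number of }Y
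        & |\chi_{P_Y}(1)| & c\\ \hline
      B_2 & 4\cdot6 & A_1 & 4 & 2 & 3\\
      B_3,\,C_3 & 6\cdot8\cdot10 & A_2 & 4 & 12 & 10\\
      F_4 & 12\cdot16\cdot18\cdot22 & A_2\times A_1 & 96 & 24 & 33
    \end{array}
  \]
  By the second fact, applied to the map onto $[\zero,X)$, the interval
  $[\zero,z_X]$ is Cohen-Macaulay. By the third, so is $P_X$.

  It remains to check (M1). By induction, the sum of the M\"obius
  numbers over each flat $Y<X$ is the same as for the Catalan
  arrangement. So the two polynomials differ by a constant, and it is
  enough to compare them at $x=1$. The interval $[\zero,z_X]$
  contributes $0$ to $\chi_{P_X}(1)$, and each further element
  contributes $-\chi_{P_Y}(1)$. The signs agree, and in each row the
  second entry is the product of the last three.
\end{proof}

This last construction shows only that there is no obstruction in type
$F_4$. We do not know a natural model in this type.

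\subsection{Relation with the Catalan arrangement}

\subsubsection{Type $A$}

Let $\mathcal C_n$ be the poset of non-empty intersections of the
hyperplanes $x_i-x_j\in\{-1,0,1\}$ in $\RR^n/\RR(1,\dots,1)$, where
$n\geq2$. A flat $F\in\mathcal C_n$ defines a partition of $[n]$, in
which $i$ and $j$ are in the same block when $x_i-x_j$ is constant on
$F$. In each block, point the indices whose coordinate is largest. This
gives an equivariant map $\phi:\mathcal C_n\to\MPi^A_n$ which preserves
order and rank.

\begin{theorem}
  \label{catalanA}
  The map $\phi$ is a homotopy equivalence from
  $\mathcal C_n\setminus\{\zero\}$ to $\MPi^A_n\setminus\{\zero\}$. It
  induces an isomorphism $H(\mathcal C_n)\cong H(\MPi^A_n)$ of
  $\ZZ\Sy_n$-modules.
\end{theorem}

\begin{proof}
  We show that $\phi^{-1}((\zero,q])$ is contractible for all
  $q\neq\zero$. By Quillen's fiber lemma \cite[Proposition 1.6]{Qui},
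  the map $\phi$ is then a homotopy equivalence, and it remains one
  when the maximal elements are removed on both sides. The groups $H$
  are the relative homology groups of the two resulting pairs, so the
  Theorem follows.

  The poset $\phi^{-1}([\zero,q])$ is a product over the blocks of $q$.
  Removing $\zero$ from a product gives the join of the factors
  deprived of their least elements \cite[Proposition 1.9]{Qui}. We may
  therefore assume that $q$ has one block, with pointed subset $S$. Let
  $C$ be the convex cone of points whose largest coordinate is attained
  exactly on $S$. The blocks of a flat $F$ can be translated
  independently, so $\phi(F)\leq q$ if and only if $F$ meets $C$.

  If $S$ contains two indices $i$ and $j$, then $C$ lies in the
  hyperplane $H=\{x_i=x_j\}$. The inequalities $F\leq F\cap H\geq H$
  contract the fiber.

  Suppose now that $S=\{1\}$. Normalize $x_1=0$ and put
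  $M(x)=\max_{j>1}x_j$, so that $C$ is the open set $M<0$. By the nerve
  lemma, the fiber is homotopy equivalent to the intersection $U$ of $C$
  with the union of the hyperplanes. The hyperplanes which meet $C$ are
  $x_j=-1$ and $x_i-x_j\in\{-1,0,1\}$, with $i,j>1$. Hence $U$ contains
  the contractible set $\{M=-1\}$. Let us retract $U$ onto this set,
  with time $\sigma\in[0,1]$.

  Where $M\leq-1$, add $\sigma(-1-M(x))$ to all $x_j$ with $j>1$. This
  preserves $U$, because a point with $M<-1$ lies on no hyperplane
  $x_j=-1$. For the other part, define for $0\leq\tau<1$
  \begin{equation}
    \theta_\tau(k+\xi)=k+\max\Big(0,\frac{\xi-\tau}{1-\tau}\Big),
    \qquad k\in\ZZ,\quad 0\leq\xi\leq1.
  \end{equation}
  The function $\theta_\tau$ is non-decreasing, fixes the integers,
  commutes with integer translations, and keeps negative numbers
  negative. Where $M\geq-1$, apply it to all coordinates, with
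  $\tau=\sigma(M(x)+1)$. This preserves $U$ as well. Both deformations
  are continuous, fix $\{M=-1\}$ pointwise, and end in this set.
\end{proof}

Together with the computation of $H(\MPi^A_n)$ in \cite{CV}, this
identifies $H(\mathcal C_n)$ with the dual of the component of arity $n$
of the post-Lie operad, twisted by the sign.

\subsubsection{Types $B$ and $D$}

The Weyl group permutes freely the bounded regions of the Catalan
arrangement. So the top homology group of its intersection poset
deprived of $\zero$ is a multiple of the regular representation. The
new posets behave in the same way.

\begin{theorem}
  \label{regular}
  Let $P$ be $\MPi^B_n$ or $\MPi^D_n$, and let $W$ be the corresponding
  Weyl group. Then $\widetilde H_{n-1}(P\setminus\{\zero\};\QQ)$ is the
  sum of $\prod_i(h+e_i-1)/|W|$ copies of the regular representation.
  It is therefore isomorphic to the corresponding module for the
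  Catalan arrangement.
\end{theorem}

\begin{proof}
  The dimension is given by Theorems \ref{charpoly} and \ref{shelling},
  and there is no other reduced homology. By the Hopf trace formula, it
  is enough to show that the fixed points of any $w\neq1$ in
  $P\setminus\{\zero\}$ form a contractible poset.

  For $p$ fixed by $w$, define $c(p)\geq p$ as follows. Let $B$ be an
  ordinary block. If $w^jB=-B$ for some $j$, move $B$ to the zero
  block, whose pointed subset remains $T_p$. Otherwise merge the blocks
  $w^jB$, keeping all their pointed elements. The element $c(p)$ is
  fixed by $w$. In type $D$, its zero block cannot be a single pair,
  for $w$ would then have exactly one negative cycle.

  Let $p\leq q$ be fixed by $w$. Then $c(p)$ refines $c(q)$, and the
  set $S_{c(q)}$ is stable under $w$. So the blocks $w^jB$ of $p$
  either all survive in $c(q)$ or none does. If $w^jB=-B$ for some $j$,
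  none does, because $T_{c(q)}$ contains no opposite elements. Hence
  $c(p)\leq c(q)$. As $c(\zero)\neq\zero$, the inequalities
  $p\leq c(p)\geq c(\zero)$ contract the poset of fixed points.
\end{proof}

\begin{remark}
  The second statement of Theorem~\ref{catalanA} does not extend to
  $\MPi^B_2$. The element $-1$ has trace $7$ on $H(\MPi^B_2)$, whereas
  its trace is $3$ for the Catalan arrangement of type $B_2$.
\end{remark}

\end{document}
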